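\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HL}{\mathbb M}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(\delta^\infty)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bilinear maximal functions for rough and flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacunary bilinear maximal operators along convex or $C^{1,\alpha}$ plane curves
are shown to obey the same Lebesgue space bounds as their single scale averages,
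up to endpoints, under a nonflatness condition that is optimal on the logarithmic
scale. The critical exponent is found for curves with an infinitely flat point.
The proof, which also applies to a class of measures in $\R^{2d}$, replaces
smoothing by approximate independence of distinct scales.
\end{abstract}

\maketitle

\section{Results}

Let $I_0\subset\R$ be a compact interval, and let
$\gamma=(\gamma_1,\gamma_2):I_0\to\R^2$ be Lipschitz. Call $\gamma$
\emph{admissible} if $|\gamma'|$ is bounded away from zero and $\gamma'$ is either
H\"older continuous or of bounded variation. Every convex curve, parametrized by arc
length, is admissible. Let $\mu$ be the image of Lebesgue measure under $\gamma$, and set
\begin{equation}\label{defn}
\begin{aligned}
B_k(f_1,f_2)(x)&=\int f_1(x+2^ky_1)\,f_2(x+2^ky_2)\,d\mu(y),\\
\M(f_1,f_2)(x)&=\sup_{k\in\Z}|B_k(f_1,f_2)(x)|.
\end{aligned}
\end{equation}
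Write $B=B_0$ and $J=\gamma_1'-\gamma_2'$.

Throughout, $p_1,p_2\in(1,\infty)$ and $q^{-1}=p_1^{-1}+p_2^{-1}$. Boundedness of
$B$ or $\M$ means boundedness from $L^{p_1}\times L^{p_2}$ to $L^q$. Denote by
$\Omega(B)$ and $\Omega(\M)$ the interiors of the sets of points
$(p_1^{-1},p_2^{-1})$ at which these operators are bounded. Trivially
$\Omega(\M)\subset\Omega(B)$.

Christ and Zhou \cite{CZ} proved that $\M$ is bounded for all $p_1,p_2>1$ if $\gamma$
is real analytic, is not contained in a line, satisfies no nontrivial relation
$b_1e^{a\gamma_1}+b_2e^{a\gamma_2}=\text{constant}$, and has $|J|+|J'|\neq0$
everywhere. (Their averages carry a smooth cutoff, which is immaterial for upper bounds
by positivity.) We impose one condition, which limits the time that the tangent spends
near any single direction. Define
\[
\theta(\tau)=\sup_{|\xi|=1}\big|\{t\in I_0:|\xi\cdot\gamma'(t)|\le\tau\}\big|.
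\]

\noindent{\bf Hypothesis 1.}\
For every $s<\infty$, $\theta(\tau)=O\big((\log\tau^{-1})^{-s}\big)$ as $\tau\to0$.

\medskip
For a convex curve, this says precisely that $\widehat\mu(\xi)$ decays faster than every
negative power of $\log|\xi|$; see \S\ref{subsec:conv}. Our main result is the following.

\begin{theorem}\label{thm:main}
If $\gamma$ is admissible and satisfies Hypothesis 1, then $\Omega(\M)=\Omega(B)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\gamma$ be as in Theorem~\ref{thm:main}, and let $\kappa\ge1$. Suppose that for
some finite nonempty set $Z$, $J$ has constant sign on each component of
$I_0\setminus Z$ and $|J(t)|\ge c\dist(t,Z)^\kappa$ with $c>0$. Then $\M$ is bounded
whenever $q^{-1}<1+\kappa^{-1}$.

In particular, $\M$ is bounded for all $p_1,p_2>1$ for every regular $C^2$ curve with
nowhere vanishing curvature.
\end{corollary}

An analytic curve that is not contained in a line has $\theta(\tau)=O(\tau^c)$ for some
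$c>0$. So the case $\kappa=1$ contains the theorem of \cite{CZ}.

Hypothesis 1 cannot be weakened to any fixed power of the logarithm.

\begin{theorem}\label{thm:sharp}
For each $s\in(0,\infty)$ there is an admissible strictly convex curve with
$\theta(\tau)=O\big((\log\tau^{-1})^{-s}\big)$, for which $B$ is bounded for all
$p_1,p_2>1$, but $\M$ is unbounded whenever $q^{-1}>2-(2s+1)^{-1}$.
\end{theorem}

When the hypothesis fails because of one flat point, the critical exponent can be
computed.

\begin{theorem}\label{thm:flat}
Let $\gamma(t)=(b+t,\varphi(t))$ for $0\le t\le t_0$, where $b\in\R$ and
$\varphi\in C^2$. Assume that $\varphi''(0)=0$, that $|\varphi''|$ is positive and
nondecreasing on $(0,t_0]$, that $\varphi'$ omits the values $0$ and $1$, and that the
tangent line at $\gamma(0)$ misses the origin. Put
\[
a=\limsup_{t\to0}\frac{\log\log(1/|\varphi''(t)|)}{\log(1/t)}\in[0,\infty].
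\]
Then $\M$ is bounded if $q^{-1}<1+a^{-1}$, and unbounded if $q^{-1}>1+a^{-1}$.
\end{theorem}

Thus for the curve $(t,\,1-t-\exp(-t^{-a}))$, with $t_0$ small, $\M$ is bounded for all
$p_1,p_2>1$ if and only if $a\le1$. Here $\theta(\tau)\asymp(\log\tau^{-1})^{-1/a}$.
Comparison with Theorem~\ref{thm:sharp} shows that no upper bound on $\theta$ can be
both necessary and sufficient for $\Omega(\M)=\Omega(B)$.

The method is not confined to curves. Let $\mu$ be a finite positive measure with
compact support in $\R^d\times\R^d$, and define $B_k$ and $\M$ on $\R^d$ by
\eqref{defn}. A function $w$ on a Euclidean space will be called \emph{$K$-narrow}, with
frequency $\xi$, if
\[
w(u)=e^{i\xi\cdot u}a(u),\qquad |a|\le1,\qquad \Lip(a)\le|\xi|/K.
\]
The constant $1$ is $K$-narrow, with $\xi=0$. Let $\omega(K)$ be the supremum of
$|\int w\,d\mu|$ over all $K$-narrow $w$ on $\R^{2d}$ with $|\xi|\ge K$. This function
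is nonincreasing, and $|\widehat\mu(\xi)|\le\omega(|\xi|)$.

\medskip
\noindent{\bf Hypothesis 2.}\
$\widehat\mu(\xi)=O(|\xi|^{-c})$ for some $c>0$, and $\omega(K)=O((\log K)^{-s})$ for
every $s<\infty$.

\begin{theorem}\label{thm:measure}
Let $d\ge1$. If $\mu$ satisfies Hypothesis 2, then $\Omega(\M)=\Omega(B)$.
\end{theorem}

By Lemma~\ref{lemma:curve}, this applies to the image of Lebesgue measure on a cube
under any $C^{1,\alpha}$ map $\gamma$ into $\R^{2d}$ that satisfies
$|\{|\nabla(\xi\cdot\gamma)|\le\tau\}|=O(\tau^c)$ uniformly for $|\xi|=1$.

The linear model for these results is the theorem of Duoandikoetxea and Rubio de Francia
\cite{DR}, in which any power of Fourier decay yields lacunary maximal bounds for all
$p>1$. For bilinear multipliers, Grafakos, He, Honz\'{\i}k, and Park \cite{GHHP} obtained
lacunary $L^2\times L^2\to L^1$ bounds from decay of order greater than $d/2$, which no
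plane curve has. Borges and Foster \cite{BF} passed from single scale bounds to lacunary
ones for spheres with $d\ge2$ and for certain other manifolds. Hsu and Lin \cite{HL}
treated the related corner-type averages along $C^4$ curves, under conditions that exclude
exponential relations. These arguments, like that of \cite{CZ}, rest on a power gain for
$B$ at high frequencies. No such gain exists in our setting. If
$b_1e^{a\gamma_1}+b_2e^{a\gamma_2}$ is constant, with real parameters, then $|B(f_1,f_2)|$
does not decay at all for $f_j(x)=\exp(i\lambda b_je^{ax})$ as $\lambda\to\infty$.

For $\gamma(t)=(t,-t)$, Lacey \cite{Lacey} proved boundedness for $q>\frac23$, and Alves
and Grafakos \cite{AG} have recently reached $q>\frac12$. The position of the origin
matters: \S\ref{sec:lower} shows that for $\gamma(t)=(t,1-t)$, $\M$ is unbounded for every
$q<1$. Even for the circle, the weak type endpoint at $p_1=p_2=1$ fails \cite{LLWW}.

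Two questions are left open. We do not know whether the condition on $\omega$ can be
deleted from Hypothesis 2 for general measures, as it can for convex curves. Nor do we
decide what happens on the boundary of $\Omega(\M)$, for instance at the critical exponent
of Theorem~\ref{thm:flat}.

The proof has two ingredients. An average $B_k(f_1,f_2)$ is essentially a superposition of
narrow functions on cubes much smaller than $2^k$, while at scale $2^k$ its high frequency
part is nearly orthogonal to all narrow functions. Averages at well separated scales are
therefore almost independent. This lets us distribute each input among the scales with
little overlap, and then apply the single scale inequality.

\section{Single scale inequalities}\label{sec:single}

\subsection{Conventions}\label{subsec:conv}

All functions and sets are Borel. $\HL$ is the Hardy-Littlewood maximal operator, $\E_n$
averages over dyadic cubes of side $2^n$, and $\langle f\rangle_I$ is the mean of $f$ on
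$I$. The spectrum of a function is the support of its Fourier transform. Fix a Schwartz
function $\phi$ with $\one_{|\xi|\le1}\le\widehat\phi\le\one_{|\xi|\le2}$. Let $P_n$ be the
operator with multiplier $\widehat\phi(2^{-n}\xi)$, and let $Q_n=P_n-P_{n-1}$. Then
\begin{equation}\label{PE}
\norm{P_n(f-\E_{-m}f)}_1\le C2^{n-m}\norm f_1 .
\end{equation}

An admissible curve, reparametrized affinely by $[0,1]$ and extended affinely to a
neighborhood, satisfies for some $c\in(0,1]$ and all small $s$
\begin{equation}\label{reg}
|\gamma|+|\nabla\gamma|\le C,\qquad
\int|\nabla\gamma(t+s)-\nabla\gamma(t)|\,dt\le C|s|^c .
\end{equation}
In the next lemma, $t$ may range over a unit cube of any dimension $n$.

\begin{lemma}\label{lemma:curve}
Assume \eqref{reg}. If $w$ is $K$-narrow with frequency $|\xi|\ge K\ge1$, then
\[
\Big|\int w(\gamma(t))\,dt\Big|\le
\big|\{t:|\nabla(\xi\cdot\gamma)(t)|\le K^{-c/8}|\xi|\}\big|+CK^{-c/8}.
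\]
\end{lemma}

\begin{proof}
We may take $K$ large. Let $h=K^{c/4}/|\xi|\le K^{-3/4}$. Replacing $t$ by $t+s$ and
averaging over $s\in[0,h]^n$ changes the integral by $O(h)$. Replacing $w(\gamma(t+s))$ by
$w(\gamma(t))e^{is\cdot\nabla(\xi\cdot\gamma)(t)}$ changes it by
$O(h|\xi|/K+|\xi|h^{1+c})=O(K^{-c/2})$. Off the indicated set, the average of the
exponential is $O(K^{-c/8})$.
\end{proof}

\noindent{\bf Remark.}\
Hypothesis 1 therefore gives $\widehat\mu(\xi)=O((\log|\xi|)^{-s})$ for all $s$. For a
convex curve parametrized by arc length the converse holds. Indeed, if $|\xi|=1$ then
$\{|\xi\cdot\gamma'|\le\tau\}$ consists of $O(1)$ intervals. Each is mapped into a strip of
width $O(\tau)$ orthogonal to $\xi$, and comparison with a Fej\'er kernel bounds the
$\mu$-measure of that strip by $C\tau\int_{|u|\le1/\tau}|\widehat\mu(u\xi)|\,du$.

\medskip
Theorem~\ref{thm:flat} requires bounds with explicit dependence on a parameter $N\ge2$,
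which represents the number of dyadic scales at which $\mu$ may look flat. Except in
\S\ref{sec:lower}, $\mu$ will be a probability measure supported in
$\{|y|\le C\}\subset\R^{2d}$ with these properties.
\begin{itemize}
\item[(A1)] $\omega(2^n)\le C_s(N/n)^s$ for all $n>0$ and $s\ge1$.
\item[(A2)] $|\widehat\mu(\xi_1,0)|\le CN|\xi_1|^{-c}$.
\item[(A3)] Either (i) $|\widehat\mu(\xi)|\le C2^N|\xi|^{-c}$, or (ii) $d=1$ and $\mu$ comes
from a curve on $[0,1]$ that satisfies \eqref{reg} and $\theta(2^{-n})\le C_s(N/n)^s$ for all
$n>0$ and $s\ge1$.
\end{itemize}
Denote by (A2$'$) the bound in (A2) for $\widehat\mu(0,\xi_2)$. By Lemma~\ref{lemma:curve},
(A3)(ii) implies (A1). Put
\[
\Lambda(f_0,f_1,f_2)=\int f_0\,B(f_1,f_2).
\]
Permuting the three arguments amounts to replacing $\mu$ by its image under one of six
invertible linear maps. This preserves (A1) and (A3), and replaces $\omega(K)$ by at most
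$\omega(K/C)$.

Fix $\eps\in(0,\frac14)$. Let $0<\delta\le\min(\delta_0,N^{-1})$, where $\delta_0$ is a
sufficiently small constant, and set
\begin{equation}\label{params}
\ell=\lceil N\delta^{-\eps}\rceil\le\delta^{-2},\qquad K=2^\ell .
\end{equation}
Constants, including $\delta_0$, may depend on $d$, on $\eps$, on Lebesgue exponents, and on
the constants in our assumptions. They never depend on $N$ or $\delta$. A quantity is
\emph{negligible}, written $\negl$, if it is $O(\delta^s)$ for every $s$. For each fixed
$c>0$, the quantities $K^{-c}$ and $\sum_{n\ge c\ell}\omega(2^n)$ are negligible. In case
(A3)(ii), so is $\theta(K^{-c})$.

\subsection{Lebesgue norm bounds}

We use the multilinear Marcinkiewicz theorem \cite{GLLZ} in this form. Suppose that a
bisublinear operator has restricted weak type $(p_1,p_2,q)$, with constant $A$, at three
noncollinear points $(p_1^{-1},p_2^{-1})$. Then it is bounded, with norm $O(A)$, at each
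interior point of their convex hull.

\begin{proof}[Proof of Corollary~\ref{cor}, assuming Theorem~\ref{thm:main}]
The single scale bound follows \cite{KS} and \cite[Lemma 2.1]{CZ}. Consider the part of $B$
that comes from an interval of length $\rho$ at distance $\asymp\rho$ from $Z$. The change of
variables $(x,t)\mapsto(x+\gamma_1(t),x+\gamma_2(t))$ shows that its norm from
$L^1\times L^1$ to $L^1$ is $O(\rho^{-\kappa})$. When $x$ is confined to an interval of length
$\rho$, each $x+\gamma_j(t)$ is confined to one of length $O(\rho)$. Hence, by the
Cauchy-Schwarz inequality, the norm from $L^1\times L^1$ to $L^{1/2}$ is $O(\rho^{1-\kappa})$.
For $q\ge1$ the norm is $O(\rho)$. Interpolation gives a positive power of $\rho$ when
$q^{-1}<1+\kappa^{-1}$, and we sum over dyadic $\rho$.

For a regular $C^2$ curve with nonvanishing curvature, $\theta(\tau)=O(\tau)$ and the zeros of
$J$ are simple.
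\end{proof}

Write $y_0=y_2-y_1$, and for $j\in\{0,1,2\}$ define
\[
\NN_jf(x)=\sup_k\int|f(x+2^ky_j)|\,d\mu(y).
\]
The next lemma is a quantitative form of the theorem of \cite{DR}.

\begin{lemma}\label{lemma:linear}
Let $1<p<\infty$. The norm of $\NN_1$ on $L^p$ is $O(\log^2N)$. The same holds for $\NN_2$ if
either $N=2$ or {\rm(A2$'$)} holds.
\end{lemma}

\begin{proof}
Let $\sigma$ be the relevant marginal of $\mu$, and let
$a_n=\sup_{|\xi|\ge2^{n-1}}|\widehat\sigma(\xi)|\le1$. The part $P_0\sigma$ is controlled by
$\HL$. The lacunary maximal operator of $Q_n\sigma$ has norm $O(a_n)$ on $L^2$ by Plancherel's
theorem, and norm $O(1)$ on $L^\infty$. Its weak $(1,1)$ norm is $O(n)$, since the dilates of
$Q_n\sigma$ satisfy H\"ormander's condition with that constant. The total norm on $L^p$ is
thus $O(1+\sum_{n\ge1}na_n^{c})$ with $c=c(p)>0$. Now use (A2), (A1), or (A2$'$).
\end{proof}

By (A2) and the Hausdorff-Young inequality there is $p\in(1,2)$ for which
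\begin{equation}\label{improve1}
\norm{B(f,1)}_2\le CN\norm f_p
\end{equation}
and $|\Lambda(f_0,f_1,1)|\le CN\norm{f_0}_p\norm{f_1}_p$. Let $r>2$ be the exponent conjugate to
$2/p$. H\"older's inequality then gives
\begin{equation}\label{improve2}
|\Lambda(f_0,f_1,f_2)|\le CN\norm{f_0}_2\norm{f_1}_2\norm{f_2}_r .
\end{equation}

\subsection{Correlation with narrow functions}

\begin{lemma}\label{lemma:band}
Let $\{i,j,l\}=\{0,1,2\}$, $R\ge1$, and $T\ge C$. Let $f_i$ be bounded, with spectrum in the
ball of radius $R$ about $\xi$. Suppose that either $|\xi|\ge TR$, or $\widehat{f_j}$ vanishes
in the ball of radius $TR$ about $0$. Then
\[
|\Lambda(f_0,f_1,f_2)|\le C\omega(T/C)\norm{f_i}_\infty\norm{f_j}_2\norm{f_l}_2 .
\]
\end{lemma}

\begin{proof}
Take $(i,j,l)=(1,2,0)$. Partition frequency space into cubes of side $R$. The corresponding
pieces of $f_2$ produce functions $B(f_1,\cdot)$ with boundedly overlapping spectra. So we may
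assume that the spectrum of $f_2$ lies within $CR$ of a point $\eta$ such that
$\zeta=(\xi,\eta)$ satisfies $|\zeta|\ge TR$.

Let $\Phi$ be a dilate of a fixed Schwartz function on $\R^{2d}$, with $\widehat\Phi=1$ on the
ball of radius $C'R$. Then $B(f_1,f_2)$ is unchanged when $\mu$ is replaced by
$\mu'=\mu*(e^{-i\zeta\cdot y}\Phi)$. For $|G|\le1$,
\[
\int G\,d\mu'=\int e^{i\zeta\cdot y}a(y)\,d\mu(y),\qquad
a(y)=\int G(z)e^{-i\zeta\cdot z}\Phi(z-y)\,dz .
\]
Since $|a|\le C$ and $\Lip(a)\le CR$, the total variation of $\mu'$ is $O(\omega(T))$. The
Cauchy-Schwarz inequality in $x$ finishes the proof.
\end{proof}

For a dyadic cube $I$ and an integer $b\ge1$, define
\[
[f]_{b,I}=\sup\big\{|\langle fw\rangle_I|:\ w\text{ is $K^b$-narrow}\big\},
\]
with $K$ as in \eqref{params}. The class of $K^b$-narrow functions is invariant under
translations and dilations.

\begin{lemma}\label{lemma:high}
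Let $I$ be a dyadic cube of side $2^k$, and let $n\le k$. Let $\chi$ be the indicator function
of a union of dyadic subcubes of $I$ of side $2^n$. If $|f_1|,|f_2|\le1$ then, uniformly in
these data,
\[
\Big[\chi\cdot\big(B_k(f_1,f_2)-B_k(\E_{n-\ell}f_1,\E_{n-\ell}f_2)\big)\Big]_{1,I}=\negl .
\]
\end{lemma}

\begin{proof}
We may assume that $k=0$ and that $f_1,f_2$ are supported in $O(1)$ unit dyadic cubes. Let
$w=e^{i\xi\cdot u}a$ be $K$-narrow. Translation by $s$ changes $a\chi$ by
$O(|s|(2^{-n}+|\xi|/K))$ in $L^1$. Put $R=K^{1/8}(2^{-n}+|\xi|/K)$. Mollifying $a\chi$, we may
replace $w\chi$ by a function $f_0=O(1)$ with spectrum within $2R$ of $\xi$, with an error
$O(K^{-1/8})$ in $L^1$.

If $|\xi|\ge K^{1/2}2^{-n}$ then $R\le2K^{-3/8}|\xi|$, and by Lemma~\ref{lemma:band} each of the
two terms makes a negligible contribution.

Otherwise the spectrum of $f_0$ lies within $CK^{1/2}2^{-n}$ of the origin. By \eqref{PE},
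$f_j-\E_{n-\ell}f_j$ is the sum of a function with $L^1$ norm $O(K^{-1/4})$, and a function with
$L^2$ norm $O(1)$ whose Fourier transform vanishes within $cK^{3/4}2^{-n}$ of the origin.
Replace $f_j$ by $\E_{n-\ell}f_j$ one index at a time, using the second alternative of
Lemma~\ref{lemma:band}.
\end{proof}

The following inverse inequality is our substitute for smoothing. It is proved in
\S\ref{sec:inverse}.

\begin{theorem}\label{thm:inverse}
For each integer $b\ge1$ there is $C_b$ with the following property. Let $I$ be a dyadic cube of
side $2^k$, let $L\ge C_b\ell$ be an integer, and let $I'$ range over the dyadic subcubes of $I$
of side $2^{k-L}$. If $|f|,|f_1|,|f_2|\le1$ then
\[
[f\,B_k(f_1,f_2)]_{b+2,I}\le
\delta^{-C}\Big(\sum_{I'}\frac{|I'|}{|I|}\,[f]_{b,I'}\Big)^{c}+\negl .
\]
\end{theorem}

\section{Level sets and some reductions}

All of the upper bounds for $\M$ come from one proposition, proved in \S\ref{sec:key}.

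\begin{proposition}\label{prop:key}
Let $E_k$ be finitely many pairwise disjoint bounded sets, with union $E$. Let $0\le g\le1$ and
$\delta\le\beta\le1$, and suppose that $\HL\NN_0g\le\beta$ on $E$. Then
\[
\sum_k\min\big(B_k(\one_{E_k},g),\,\beta\big)\le\delta^{-4\eps}N\beta
\]
outside a set of measure at most $\delta|E|$.
\end{proposition}

As in \cite{AG}, it suffices to estimate level sets for indicator functions, with the loss of an
arbitrarily small power of the height. Assume in this section that $N=2$ or that (A2$'$) holds.
Let $F_1,F_2$ have finite measure, let $0<\lambda<1$, and let $E'$ be a bounded set of positive
measure on which
\[
\max_{|k|\le k_0}B_k(\one_{F_1},\one_{F_2})>\lambda
\]
for some finite $k_0$. Put
\[
\alpha_j=|F_j|/|E'|,\qquad\delta=\delta_0(\lambda/N)^4,\qquad\Theta=\delta^{-4\eps}N .
\]
Write $X\lessapprox Y$ if $X\le C_\eps(N/\lambda)^{C\eps}Y$, with $C$ independent of $\eps$.
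Suppose that we prove, for some $A\ge1$ and all small $\eps$, that
\begin{equation}\label{goal}
\lambda\lessapprox A\,\alpha_1^{1/p_1}\alpha_2^{1/p_2}.
\end{equation}
This is a restricted weak type inequality for $\M$ with exponents $(1+C\eps)p_j$. So if
\eqref{goal} holds on an open set of exponents, then by interpolation $\M$ is bounded there, with
norm $O(AN^{\eps'})$ for every $\eps'>0$.

We have $\NN_j\one_{F_j}>\lambda$ on $E'$ for $j=1,2$. Lemma~\ref{lemma:linear} with $p=1+\eps$
gives
\begin{equation}\label{easy}
\lambda\lessapprox\min(1,\alpha_1,\alpha_2).
\end{equation}
Put $\beta_j=\min(1,C_\eps\alpha_j^{1/p}\log^2N)\lessapprox\alpha_j$. If $C_\eps$ is large, there
is a set $E\subset E'$ with $|E|\ge\frac12|E'|$ on which $\HL\NN_j\one_{F_j}\le\beta_j$ for
$j=1,2$. In particular $\beta_j\ge\lambda\ge\delta$. Partition $E$ into sets $E_k$ on which
$B_k(\one_{F_1},\one_{F_2})>\lambda$, and define
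\[
D_k(u)=\int\one_{E_k}(u-2^ky_1)\,\one_{F_2}(u+2^k(y_2-y_1))\,d\mu(y).
\]
Thus $\int_{E_k}B_k(f,\one_{F_2})=\int fD_k$ for every $f\ge0$.

The image of $\mu$ under $y\mapsto(-y_1,y_2-y_1)$ satisfies (A1)--(A3), and its operator $\NN_0$
is the operator $\NN_2$ of $\mu$. Proposition~\ref{prop:key} therefore provides a set $Z$ with
$|Z|\le\delta|E|$ such that
\begin{equation}\label{offZ}
\sum_k\min(D_k,\beta_2)\le\Theta\beta_2\quad\text{outside }Z.
\end{equation}
Moreover, if $\delta_0$ is small then
\begin{equation}\label{onZ}
\sum_k\int_ZD_k\le\int_E\NN_1\one_Z\le CN\delta^{1/2}|E|\le\lambda|E|/100 .
\end{equation}

\begin{lemma}\label{lemma:two}
If $N=2$ and {\rm(A2$'$)} holds, then $\Omega(\M)=\Omega(B)$.
\end{lemma}

\begin{proof}
Suppose that $B$ is bounded for $p_1,p_2$. We prove \eqref{goal} with $A=1$. Let
$F_{1,k}=\{u\in F_1\setminus Z:D_k(u)>\beta_2\}$. By \eqref{offZ} and \eqref{onZ},
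$\sum_k|F_{1,k}|\le\Theta|F_1|$ and
\[
\sum_k\int_{E_k}B_k(\one_{F_1\setminus F_{1,k}},\one_{F_2})
\le\Theta\beta_2|F_1|+\lambda|E|/100 .
\]
Because of (A2$'$), sets $F_{2,k}$ can be constructed in the same way.

If $\Theta(\beta_2|F_1|+\beta_1|F_2|)\ge\lambda|E|/5$, then
$\lambda\lessapprox\alpha_1\alpha_2$. A geometric mean of this and \eqref{easy} gives
\eqref{goal}. Otherwise Chebyshev's inequality shows that
$B_k(\one_{F_{1,k}},\one_{F_{2,k}})>\lambda/2$ on subsets of the $E_k$ with total measure at least
$\frac12|E|$. All $B_k$ have the same norm, so H\"older's inequality yields
\[
\lambda^q|E|\le C\sum_k|F_{1,k}|^{q/p_1}|F_{2,k}|^{q/p_2}
\le C\Theta|F_1|^{q/p_1}|F_2|^{q/p_2}.
\]
This is again \eqref{goal}.
\end{proof}

Theorem~\ref{thm:measure} follows upon normalizing $\mu$.

\begin{lemma}\label{lemma:transverse}
Assume {\rm(A2)} and {\rm(A3)(ii)}, and that $N=2$ or {\rm(A2$'$)} holds. Suppose that for some
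$\rho>0$, $|\gamma'|\le C\rho$, while $J$ has constant sign and $|J|\ge c\rho$. Then for all
$p_1,p_2>1$ and $\eps'>0$, the norm of $\M$ is $O(N^{\max(q^{-1}-1,0)+\eps'})$, uniformly in
$\rho$.
\end{lemma}

\begin{proof}
Suppose that $D_k(u)>0$. Then $x=u-2^k\gamma_1(t_1)\in E_k$ for some $t_1$. By the lower bound for
$|J|$, $D_k(u)$ is at most a constant times the mean of $\one_{F_2}$ on an interval of length
$C2^k\rho$ centered at $x+2^k\gamma_2(t_1)$. Since $\gamma_2$ varies by $O(\rho)$, that mean is at
most
\[
\frac{C}{2^k\rho}\int_{|x'-x|\le C2^k\rho}\int_0^1\one_{F_2}(x'+2^k\gamma_2(t))\,dt\,dx'
\le C\,\HL\NN_2\one_{F_2}(x)\le C\beta_2 .
\]
So $D_k\le C\min(D_k,\beta_2)$. Since $\lambda|E|\le\sum_k\int_{F_1}D_k$, it follows from
\eqref{offZ} and \eqref{onZ} that $\lambda\lessapprox N\alpha_1\alpha_2$. A geometric mean of this
and \eqref{easy} gives \eqref{goal} with $A=N^{\max(q^{-1}-1,0)}$.
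\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to finitely many points, $I_0$ is a finite union of intervals on each of which the oscillation
of $\gamma'$ is less than $\frac1{100}\inf|\gamma'|$. On each of them, at least two of the
functions $\gamma_1',\gamma_2',J$ have constant sign and are bounded away from zero. Passing to a
subarc can only enlarge $\Omega(B)$, so we may treat these arcs separately, with $N=2$.

By Lemma~\ref{lemma:curve}, a lower bound for $|\gamma_1'|$ gives (A2), and one for $|\gamma_2'|$
gives (A2$'$). If both are available, apply Lemma~\ref{lemma:two}. If not, apply
Lemma~\ref{lemma:transverse}, after exchanging the two indices if necessary.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:flat}]
Both marginals of $\mu$ have bounded densities, so for $q>1$ H\"older's inequality and the
Hardy-Littlewood theorem suffice. Let $1\le q^{-1}<1+a^{-1}$, and choose $a'>\max(a,1)$ with
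$q^{-1}<1+1/a'$.

Let $\rho=2^{-j}t_0$ be small, and put $N=\rho^{-a'}$. On $[\rho,2\rho]$ we have
$|\varphi''|\ge2^{-N}$. The curve $t\mapsto\gamma(\rho+\rho t)$, $0\le t\le1$, satisfies
\eqref{reg} uniformly in $\rho$, and has $\theta(\tau)\le C\rho^{-2}2^N\tau\le C2^{3N}\tau$. This
gives (A3)(ii). Both components of its derivative have size $\asymp\rho\ge N^{-1}$, so
Lemma~\ref{lemma:curve} with $K=|\xi|$ gives (A2) and (A2$'$). By Lemma~\ref{lemma:transverse}, the
contribution of $[\rho,2\rho]$ to $\M$ has norm $O(\rho N^{q^{-1}-1+\eps'})$. For small $\eps'$
this is a positive power of $\rho$, and we sum $q$-th powers. The rest of the curve is covered by
Corollary~\ref{cor}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Products over nested cubes}

Call a finite family of dyadic cubes \emph{$L$-spaced} if their sides $2^k$ have all exponents $k$
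in a single residue class modulo $L$. Here and below, $2^k$ denotes the side of the cube $I$ under
discussion.

\begin{lemma}\label{lemma:chains}
Let $m,s\ge1$ be fixed and let $L\ge C_m\ell$. Let $\II$ be $L$-spaced, with
$\sum_{I\in\II}\one_I\le\delta^{-s}$. For each $I\in\II$ let
$X_I=\chi_IB_k(f_{1,I},f_{2,I})$, where $|f_{j,I}|\le1$ and $\chi_I$ is the indicator function of a
union of dyadic subcubes of $I$ of side $2^{k-L}$. Let $R_I$ be supported in $I$, with $|R_I|\le2$
and $[R_I]_{1,I}=\negl$ uniformly. Then for $1\le n\le m$,
\[
\sum_{I_1\supsetneq\dots\supsetneq I_n}\int X_{I_1}\cdots X_{I_{n-1}}R_{I_n}
=\negl\sum_{I\in\II}|I| .
\]
\end{lemma}

\begin{proof}
Define $R_I^1=R_I$ and $R_I^{n+1}=X_I\sum_{I''\subsetneq I}R^n_{I''}$, with $I''\in\II$. We claim
that $[R_I^n]_{2n-1,I}=\negl$ for $n\le m$. The lemma follows by testing against $w=1$ and summing
over $I$.

Assume the claim for $n$, and put $f=\chi_I\sum_{I''\subsetneq I}R^n_{I''}$. Then
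$|f|\le2\delta^{-ns}$. Each $I''$ lies in a cube $I'$ of side $2^{k-L}$, and $\chi_I$ is constant on
each such $I'$. Hence
\[
|I'|\,[f]_{2n-1,I'}\le\sum_{I''\subset I'}|I''|\,[R^n_{I''}]_{2n-1,I''}=\negl|I'| .
\]
Theorem~\ref{thm:inverse}, applied to $\frac12\delta^{ns}f$, gives the claim for $n+1$.
\end{proof}

Turn now to the proposition. Let $I^*$ be the union of the dyadic cubes of side $2^k$ within
distance $C2^k$ of $I$, for a large constant $C$. Put
\[
e_I=\frac{|E_k\cap I^*|}{|I|},\qquad D_I=\one_IB_k(\one_{E_k},g),\qquad
\Sigma=\sum_Ie_I\one_I .
\]
Only the finitely many cubes with $e_I>0$ matter. Since the $E_k$ are disjoint,
$\int\Sigma f\le C\int_E\HL f$ for $f\ge0$. Therefore
\begin{equation}\label{Sigma}
\norm\Sigma_m\le C_m|E|^{1/m}\qquad(1\le m<\infty).
\end{equation}
In particular $\Sigma\le\delta^{-\eps}$ outside a set of measure $\negl|E|$.

Next, whenever $n\le n_1,n_2\le k$,
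\begin{equation}\label{mean}
\int_I\ \sup_{|u'-u|_\infty\le2^n}B_k(\E_{n_1}\one_{E_k},\E_{n_2}g)(u')\,du
\le C\beta e_I|I| .
\end{equation}
To see this, let $A_n$ average over the centered cube of side $2^{n+2}$. The supremum is at most
$CB_k(A_{n_1}\one_{E_k\cap I^*},A_{n_2}g)(u)$. The $A_n$ are convolution operators, so the integral
of this function is at most $C\int_{E_k\cap I^*}A_{n_1}A_{n_2}\NN_0g$. Finally
$A_{n_1}A_{n_2}\NN_0g\le C\HL\NN_0g\le C\beta$ on $E$.

We will twice reduce overlap as follows. Given a finite family of dyadic cubes and $H>0$, let $Z$
be the set of points in more than $H$ of them, so that $|Z|\le H^{-1}\sum|I|$. Discard the cubes
contained in $Z$. No sum over the family is changed outside $Z$, and by nesting, the remaining cubes
have overlap at most $H$ everywhere.

\subsection{Contribution of cubes of low density}

Write $2/p=1+4c_0$, with $p$ as in \eqref{improve1}, and let $s_0=6/c_0$. For each integer $j$ with
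$2^{-j}\le\delta^{s_0}$, let $\II_j$ consist of the cubes with $2^{-j-1}<e_I\le2^{-j}$. By
\eqref{Sigma}, $\sum_{\II_j}|I|\le C2^j|E|$. At the cost of an exceptional set of measure
$C2^{-j}|E|$, we may assume that $\II_j$ has overlap at most $2^{2j}$.

In treating $\II_j$, we use \eqref{params} and the preceding lemmas with $(2^{-j},c_0)$ in place of
$(\delta,\eps)$. Take $L=C\ell=O(N2^{c_0j})$ with $C$ a large integer, and put
\[
D_I'=\one_IB_k(\E_{k-\ell}\one_{E_k},\E_{k-\ell}g).
\]
By \eqref{improve1} and scaling, $\norm{D_I}_2^2+\norm{D_I'}_2^2\le CN^2e_I^{1+4c_0}|I|$. The sum of
these quantities over $\II_j$ is $O(N^22^{-4c_0j}|E|)$. Decompose
\[
D_I-\E_kD_I'=(D_I-D_I')+(D_I'-\E_{k-L}D_I')+(\E_{k-L}D_I'-\E_kD_I'),
\]
and split $\II_j$ into $L$ families, each $L$-spaced.

Fix one family. The third terms are mutually orthogonal. The second terms have $L^1$ norms
$O(2^{\ell-L}|I|)$, and their sum is pointwise $O(2^{2j})$, so its squared $L^2$ norm is a
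negligible multiple of $|E|$. For the first terms $R_I=D_I-D_I'$, Lemma~\ref{lemma:high} and the
case $n=2$ of Lemma~\ref{lemma:chains} show that the sum of the cross terms,
$\sum_{I_1\supsetneq I_2}\int(D_{I_1}-D'_{I_1})R_{I_2}$, is also a negligible multiple of $|E|$.
Consequently
\[
\Big\|\sum_{I\in\II_j}(D_I-\E_kD_I')\Big\|_2^2
\le CL^2N^22^{-4c_0j}|E|\le CN^42^{-2c_0j}|E| .
\]
The sum on the left is therefore at most $2^{-c_0j/2}$ outside a set of measure $CN^42^{-c_0j}|E|$.
By \eqref{mean}, $\E_kD_I'\le C\beta e_I\one_I$. Sum over $j$, recalling that $N\le\delta^{-1}$ and
$2^{-c_0j}\le\delta^6$. Outside a set of measure $C\delta^2|E|$ we obtain
\begin{equation}\label{sparse}
\sum_j\sum_{I\in\II_j}D_I\le C\delta^3+C\beta\Sigma\le C\delta^{-\eps}\beta .
\end{equation}

\subsection{Contribution of the remaining cubes}

Return to the original parameters $\delta,\eps$. The remaining cubes satisfy
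$e_I\ge c\delta^{s_0}$, so $\sum|I|\le C\delta^{-s_0}|E|$. After excluding another set of measure
$C\delta^2|E|$, we may assume that their overlap is at most $\delta^{-s_0-2}$. Let $U$ be their
union, and put
\[
n_0=\lceil(2s_0+8)\log_2\delta^{-1}\rceil,\qquad L=n_0\ell .
\]

\emph{Step 1: a gap between scales.}
Fix $k$ and write $f=\one_{E_k}$. For $F\in\{f,g\}$ define
\[
F^{[i]}=\delta^{s_0+3}+\sum_{j=0}^i\E_{k-j\ell}F,\qquad
F^{(i)}=F\cdot\one_{\{F^{[i+1]}\le2F^{[i]}\}} .
\]
For $0\le i\le n_0$, the numbers $F^{[i]}(x)$ are nondecreasing in $i$ and lie between
$\delta^{s_0+3}$ and $n_0+2$. So at each point, the condition in braces fails for fewer than $n_0/2$
indices $i<n_0$. Any two points thus share an index for which it holds, and
\begin{equation}\label{cover}
B_k(f,g)\le\sum_{0\le i<n_0}B_k(f^{(i)},g^{(i)}).
\end{equation}
The set in braces is a union of dyadic cubes of side $2^{k-(i+1)\ell}$, so also
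\begin{equation}\label{gap}
\E_{k-(i+1)\ell}F^{(i)}\le F^{[i]} .
\end{equation}
Fix $i$, and restrict attention to one residue class of $k$ modulo $L$. The number of such choices
is $n_0L\le2n_0^2N\delta^{-\eps}\le\delta^{-2}$.

\emph{Step 2: a stopping time.}
Let $V_I$ be the least majorant of $\one_IB_k(f^{[i]},g^{[i]})$ that is constant on dyadic cubes of
side $2^{k-i\ell}$. By \eqref{mean}, $\langle V_I\rangle_I\le Cn_0^2(\beta e_I+\delta^{s_0+3})$. Put
$Y_I=\min(V_I/\beta,1)$ and $Y=\sum_IY_I$. Since $\beta\ge\delta$,
\[
\sum_I\langle Y_I\rangle_I\one_I\le Cn_0^2(\Sigma+\one_U).
\]
We use the standard argument for the Burkholder-Rosenthal inequality \cite{Burkholder}. For each
integer $m\ge1$, telescoping gives
\[
Y^m\le m\sum_IY_I\Big(1+\sum_{I'\supsetneq I}Y_{I'}\Big)^{m-1}.
\]
The quantity in parentheses is constant on $I$, and is at most $1+Y$. Hence
\[
\int Y^m\le Cmn_0^2\int_U(\Sigma+1)(1+Y)^{m-1}.
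\]
H\"older's inequality and \eqref{Sigma} give $\norm Y_m\le C_mn_0^2(\delta^{-s_0}|E|)^{1/m}$. As $m$
is arbitrary,
\begin{equation}\label{Ybound}
|\{Y>\delta^{-\eps}\}|=\negl|E| .
\end{equation}

Let $\chi_I$ be the indicator function of the set of points of $I$ at which $V_I\le\beta$ and
$\sum_{I'\supseteq I}Y_{I'}\le\delta^{-\eps}$. It is constant on dyadic cubes of side $2^{k-i\ell}$,
and at every point
\begin{equation}\label{stopped}
\sum_I\chi_IV_I\le\delta^{-\eps}\beta .
\end{equation}

\emph{Step 3: moments.}
Fix an integer $m$ with $m\eps\ge s_0+4$. Define
\[
X_I=\chi_IB_k(f^{(i)},g^{(i)}),\qquad
S_n=\sum_{I_1\supsetneq\dots\supsetneq I_n}X_{I_1}\cdots X_{I_n},\qquad S_0=\one_U .
\]
Lemma~\ref{lemma:high}, with $n=k-i\ell$, and \eqref{gap} give $X_I\le\chi_IV_I+R_I$, where $R_I$ is
as in Lemma~\ref{lemma:chains}. That lemma applies, since $n_0\ge C_m$ for small $\delta$. Insert
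this inequality for the last factor in $S_n$, and use \eqref{stopped}. For $1\le n\le m$ the result is
\[
\int S_n\le\delta^{-\eps}\beta\int S_{n-1}+\negl|E| .
\]
Since $\beta\ge\delta$, iteration gives $\int S_m\le C(\delta^{-\eps}\beta)^m\delta^{-s_0}|E|$.

Let $T=\delta^{-2\eps}\beta$. At a point where $\sum_I\min(X_I,\beta)\ge2mT$, one can form $m$
disjoint groups of cubes, over each of which the $X_I$ have sum at least $T$. There $S_m\ge T^m$. The
set of such points thus has measure at most $C\delta^{m\eps-s_0}|E|\le C\delta^4|E|$.

If $Y(u)\le\delta^{-\eps}$, then a cube $I$ containing $u$ can have $\chi_I(u)=0$ only if $Y_I(u)=1$.
There are at most $\delta^{-\eps}$ such cubes. By \eqref{Ybound}, it follows that
\[
\sum_I\min\big(\one_IB_k(f^{(i)},g^{(i)}),\beta\big)\le(2m+1)\delta^{-2\eps}\beta
\]
outside a set of measure $C\delta^4|E|$.

Sum over the $n_0L$ choices made in Step 1, use \eqref{cover}, and add \eqref{sparse}. Outside a set
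of measure $C\delta^2|E|$,
\[
\sum_I\min(D_I,\beta)\le Cn_0^2\delta^{-3\eps}N\beta .
\]
For small $\delta$ this proves Proposition~\ref{prop:key}. \qed

\section{Counterexamples}\label{sec:lower}

Where the curve is very close to a line, suitable periodic functions resonate with it at many scales.
If the line meets the diagonal at $(c,c)$, the set on which this happens at scale $2^k$ is displaced
by $2^kc$. For $c\ne0$, different scales can therefore contribute on different sets.

\begin{lemma}\label{lemma:lower}
Let $\gamma(t)=(b+t,\varphi(t))$ and $v\ne0$. Let $n,Q\ge1$ be integers, let $S\subset[Q,2Q]$ be a
nonempty set of integers prime to $Q$, and put $\alpha=(nQ\,\#S)^{-1}$. Suppose that there are disjoint
intervals $T_m\subset I_0$ of length $\rho$, and real numbers $c_m$, indexed by $m\in S$, such that
\begin{equation}\label{close}
\Big|\gamma_2(t)-c_m-\frac{vm}{Q}(\gamma_1(t)-c_m)\Big|
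\le\frac{|v|\alpha\rho}{2^{n+1}Q}\qquad(t\in T_m).
\end{equation}
Suppose also that $|m-Q/v|\ge c$ for $m\in S$, and that the $n\,\#S$ numbers $2^kc_m$, $0\le k<n$, are
$c\rho$-separated. Then the norm of $\M$ is at least $c'\rho Q^{-1}\alpha^{1-1/q}$, where $c'>0$ depends
only on $c$ and the exponents.
\end{lemma}

\begin{proof}
Let $\Psi$ be the indicator function of $\Z+[-\alpha,\alpha]$. For $\lambda\in[Q/\rho,2Q/\rho]$ put
$f_1(u)=\Psi(\lambda u)$ and $f_2(u)=\Psi(\lambda u/v)$. Fix $0\le k<n$ and $m\in S$, and write
\[
X=\lambda(x+2^kc_m),\qquad z=\lambda2^k(\gamma_1(t)-c_m)/Q .
\]
As $t$ traverses $T_m$, $z$ traverses an interval of length at least $1$. The two arguments of $\Psi$ in
$B_k(f_1,f_2)(x)$ are $X+Qz$ and, up to an error at most $\alpha/2$, $X/v+mz$. Suppose that
\begin{equation}\label{event}
\dist\big((m-Q/v)X,\,\Z\big)\le\alpha Q/4 .
\end{equation}
Since $m$ is prime to $Q$, there is then $z_0$ with $X+Qz_0\in\Z$ and $\dist(X/v+mz_0,\Z)\le\alpha/4$.
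Both factors equal $1$ whenever $z$ is within $\alpha/8Q$ of $z_0+\Z$. So \eqref{event} implies
$B_k(f_1,f_2)(x)\ge\rho\alpha/8Q$.

Choose $(\lambda,\lambda x)$ uniformly at random in $[Q/\rho,2Q/\rho]\times[0,H]$, with $H$ very large.
There are $(\alpha Q)^{-1}$ events \eqref{event}, each with probability $\asymp\alpha Q$. Any two of them
occur together with probability $O((\alpha Q)^2)$. To see this, use as coordinates $\lambda$ and the
variable $X$ of the first event, and integrate first in $\lambda$, invoking the separation hypothesis.
By the Cauchy-Schwarz inequality, the union of the events has probability $\gtrsim1$.

Hence for some $\lambda$, $\M(f_1,f_2)\ge\rho\alpha/8Q$ on a fixed proportion of $[0,H/\lambda]$. For
large $H$ this remains true when the $f_j$ are truncated to $[-H/\lambda,2H/\lambda]$. Then
$\norm{f_j}_{p_j}^{p_j}\le C\alpha H/\lambda$, and the lemma follows.
\end{proof}

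For $\gamma(t)=(t,1-t)$ take $Q=1$, $S=\{1\}$, $v=-1$, $c_1=\frac12$, and let $n\to\infty$. This shows
that $\M$ is unbounded for every $q<1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:flat}]
Let $q^{-1}>1+a^{-1}$, and choose $a'<a''<a$ with $a'(q^{-1}-1)>1$. There are arbitrarily small $\rho$
with $|\varphi''(\rho)|\le\exp(-\rho^{-a''})$. Take $Q=1$, $S=\{1\}$, $v=\varphi'(0)$, $T_1=[0,\rho]$,
and $n=\lceil\rho^{-a'}\rceil$. Let $(c_1,c_1)$ be the point where the tangent line at $\gamma(0)$ meets
the diagonal. Then $c_1\ne0$, and \eqref{close} holds for small $\rho$ by the monotonicity of
$|\varphi''|$. The norm of $\M$ is at least $c'\rho^{1-a'(1/q-1)}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $t_0$ be small, and on $[0,t_0]$ put
\[
\gamma(t)=\Big(t,\ 1-t-\int_0^t\psi\Big),
\]
with $\psi$ defined as follows. For each large $j$ choose a prime $Q_j\ge2^{j^2}$, and let
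$n_j=\lceil Q_j^{1/s}\rceil$. An interval $[i/Q_j,(i+1)/Q_j)$ contained in $[2^{-j-1},2^{-j})$ is called
a side of generation $j$. On it, set
\[
\psi(t)=i/Q_j+4^{-n_j}(t-i/Q_j).
\]
Off the sides, set $\psi(t)=t$. Then $\psi$ is strictly increasing and $0\le\psi(t)\le t$. So $\gamma$ is
admissible and strictly convex. Since $J\ge2$, the argument for Corollary~\ref{cor} shows that $B$ is
bounded for all $p_1,p_2>1$.

For small $\tau$ and $|\xi|=1$, the condition $|\xi\cdot\gamma'|\le\tau$ confines $\psi$ to an interval
of length $O(\tau)$. The corresponding values of $t$ consist of a set of measure $O(\tau)$ and parts of
at most two sides. Such a part, in generation $j$, has length at most $\min(Q_j^{-1},C4^{n_j}\tau)$. If
$\tau\le16^{-n_j}$, this is $O(\tau^{1/2})$. Otherwise $\log\tau^{-1}=O(Q_j^{1/s})$, and it is
$O((\log\tau^{-1})^{-s})$. This is the required bound for $\theta$.

Apply Lemma~\ref{lemma:lower} to the sides of generation $j$, with $Q=Q_j$, $n=n_j$, $\rho=1/Q$, $v=-1$,
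and $m=Q+i$. The line through $\gamma(i/Q)$ with slope $-m/Q$ meets the diagonal at $(c_m,c_m)$, where
\[
c_m=G(i/Q),\qquad G(t)=\frac{1+t^2-\int_0^t\psi}{2+t}.
\]
Since $G(0)=\frac12$ and $G'=-\frac14+O(t)$, the $c_m$ lie in $[\frac25,\frac12]$ and are
$c/Q$-separated. So the separation hypothesis holds. The left side of \eqref{close} is at most $4^{-n}$,
so \eqref{close} holds for large $j$. Since $\#S\asymp2^{-j}Q$, the norm of $\M$ is at least
\[
c\,Q^{-2}\big(2^{-j}Q^{2+1/s}\big)^{1/q-1}.
\]
This tends to infinity with $j$ if $q^{-1}>2-(2s+1)^{-1}$.
\end{proof}

\section{Proof of the inverse inequality}\label{sec:inverse}

\subsection{A differencing lemma}

Write $\Delta_zf(u)=f(u+z)\overline{f(u)}$.

\begin{lemma}\label{lemma:diff}
For each integer $b\ge1$ there is an integer $C_b'$ such that the following holds with $n=C'_b\ell$. Let
$\lambda\ge2^n$ and $h=K^b/\lambda$. Let $f_0,f_1,f_2$ be $O(1)$ in $L^2\cap L^\infty$, with spectra in
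$\{|\xi|\le\lambda\}$. Then there is a probability measure $\nu$, supported in $\{|z|\le Ch\}$, such that
$\sup_{|\xi|\ge K/h}|\widehat\nu(\xi)|=\negl$ and
\[
|\Lambda(f_0,f_1,f_2)|^4\le C\int\norm{\E_{-n}\Delta_zf_0}_1\,d\nu(z)+\negl .
\]
\end{lemma}

The proof uses only (A1) and (A3). By symmetry, we may therefore prove the inequality with $f_2$ in place
of $f_0$ on the right. In the first case we apply the Cauchy-Schwarz inequality inside a dual function, a
device from the degree lowering method of Peluse and Prendiville \cite{PP}.

\begin{proof}[Proof in case {\rm(A3)(i)}]
Let $\{\chi_i\}$ be a nonnegative partition of unity on $\R^{2d}$ with $\Lip(\chi_i)\le C/h$, whose
supports have diameter $O(h)$ and bounded overlap. Write $\chi_i\mu=m_i\mu_i$, with probability measures
$\mu_i$. Both marginals of the probability measure $\pi=\sum_im_i\,\mu_i\times\mu_i$ equal $\mu$. For
$(y',y'')$ distributed according to $\pi$, put
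\[
z=y_2''-y_2',\qquad z'=z+y_1'-y_1'',
\]
and let $\nu$ be the law of $z$. For $|\xi|\ge K/h$,
\[
\widehat\nu(\xi)=\sum_im_i|\widehat{\mu_i}(0,\xi)|^2
\le\sum_i\Big|\int e^{-i\xi\cdot y_2}\chi_i\,d\mu\Big|\le C\omega(K),
\]
because any combination of the $\chi_i$ with unimodular coefficients has Lipschitz constant $O(1/h)$.

We have $|\Lambda|^2\le C\norm{B(f_1,f_2)}_2^2$. Expand the square and substitute $v=x+y_2'$ to write
$\norm{B(f_1,f_2)}_2^2$ as
\[
\sum_im_i\iint\overline{f_2(v)}\,\Big(\int\overline{f_1(v+y_1'-y_2')}
\prod_{j=1}^2f_j(v-y_2'+y_j)\,d\mu_i(y')\Big)\,d\mu(y)\,dv .
\]
Apply the Cauchy-Schwarz inequality in $(i,y,v)$, expand again, and substitute $x=v-y_2''$. This gives
\begin{equation}\label{CS}
|\Lambda|^4\le C\int\Lambda\big(\overline{\Delta_{z'}f_1}(\cdot+y_1''),\,
\Delta_zf_1,\,\Delta_zf_2\big)\,d\pi(y',y'').
\end{equation}
By \eqref{PE}, the contribution of $P_{n-\ell}\Delta_zf_2$ is at most
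$C\int\norm{\E_{-n}\Delta_zf_2}_1\,d\nu+C/K$. It remains to show that the contribution of
$(1-P_{n-\ell})\Delta_zf_2$ is negligible.

Round $z$ and $z'$ to the lattice $(K\lambda)^{-1}\Z^d$. By Bernstein's inequality the error is $O(1/K)$.
The rounded pair takes $O(K^{2d(b+1)})$ values. Each value contributes a term
\[
\Lambda\big(G*\sigma',\,G_1,\,(1-P_{n-\ell})G_2\big),
\]
where $G,G_1,G_2$ are $O(1)$ in $L^2\cap L^\infty$, and $\sigma'$ is a positive measure dominated by the
law $\sigma$ of $-y_1$ under $\mu$.

Fix an integer $m>d/2c$. Convolution powers preserve domination of positive measures, so Plancherel's
theorem gives
\[
\norm{\widehat{\sigma'}}_{2m}\le\norm{\widehat\sigma}_{2m}\le C2^N\le CK .
\]
Let $\tau=K^{-2d(b+1)-1}$, and split the Fourier transform of $G*\sigma'$ according to whether
$|\widehat{\sigma'}|\le\tau$ or not. The first part has $L^2$ norm $O(\tau)$, and contributes $O(\tau)$.
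The second part $W$ has spectrum of measure $O((K/\tau)^{2m})$, so $\norm{\widehat W}_1\le C(K/\tau)^m$.
Expressing $\Lambda$ in terms of Fourier transforms, we bound its contribution by
\[
C\norm{\widehat W}_1\norm{G_1}_2\norm{G_2}_2\sup_{|\xi|\ge2^{n-\ell}}|\widehat\mu(\xi)|
\le C(K/\tau)^mK2^{-c(n-\ell)} .
\]
This is $O(\tau)$ if $C_b'$ is large. The sum over all rounded pairs is $O(1/K)$.
\end{proof}

\begin{proof}[Proof in case {\rm(A3)(ii)}]
Let $\rho=K^{-\lceil(b+2)/c\rceil}$, with $c$ as in \eqref{reg}. If $C_b'$ is large then $h\le\rho$.
Partition $[0,1]$ into intervals $T$ of length $\rho$, and let $v(t)=(v_1(t),v_2(t))$ be the mean of
$\gamma'$ on the interval containing $t$. By \eqref{reg}, $\int|\gamma'-v|\le C\rho^c$, and for
$0\le s\le h$,
\[
\lambda\int_0^1|\gamma(t+s)-\gamma(t)-sv(t)|\,dt\le C\lambda h\rho^c\le C/K .
\]
By Bernstein's inequality, $\Lambda$ changes by $O(1/K)$ if $\gamma(t)$ is replaced by $\gamma(t)+sv(t)$
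and the result is averaged over $s\in[0,h]$. The Cauchy-Schwarz inequality in $(x,t)$ now eliminates
$f_0$. Put $\psi=\gamma_2-\gamma_1$, substitute $u=x+\gamma_1(t)$, and bound the factors $f_1$ by their
suprema. We obtain
\begin{equation}\label{CScurve}
|\Lambda|^2\le\frac C{h^2}\iint_{[0,h]^2}\sum_T
\Big\|\int_T\Delta_zf_2(\cdot+\psi(t))\,dt\Big\|_1\,ds\,ds'+\frac CK,
\end{equation}
where $z=(s-s')v_2(t)$ is constant on each $T$. Let $\nu$ be the law of $z$ when $s,s',t$ are independent
and uniformly distributed.

Call $T$ bad if $|v_2|\le K^{-1/2}$ or $|v_2-v_1|\le K^{-1/2}$ on $T$. The bad intervals have total length
at most $2\theta(2K^{-1/2})+CK^{1/2}\rho^c$, which is negligible. They contribute negligibly to
\eqref{CScurve}. It also follows that for $|\xi|\ge K/h$,
\[
|\widehat\nu(\xi)|\le\int_0^1\min\Big(1,\frac2{h|\xi||v_2(t)|}\Big)\,dt=\negl .
\]

On the other intervals, replace $dt$ by $\psi'(t)\,dt/(v_2-v_1)$. The total error in \eqref{CScurve} is
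$O(K^{1/2}\rho^c)$. The integral over $T$ becomes $|T|$ times the convolution of $\Delta_zf_2$ with the
uniform probability measure on an interval of length $|v_2-v_1|\rho\ge\rho/K$. That convolution has $L^1$
norm at most $\norm{\E_{-n}\Delta_zf_2}_1+C2^{-n}K/\rho$. The last term is negligible if $C_b'$ is large.
Since $|\Lambda|^4\le C|\Lambda|^2$, the lemma follows.
\end{proof}

\subsection{Reduction to a single frequency scale}

We now prove Theorem~\ref{thm:inverse}. We may assume that $I=[0,1)^d$, that $f$ is supported in $I$, and
that $f_1,f_2$ are supported in a ball of radius $C$. Let $w$ be $K^{b+2}$-narrow with frequency $\xi$, and
put $f_0=wf$. We must estimate $\Lambda(f_0,f_1,f_2)$ in terms of
\[
A=\sum_{I'}|I'|\,[f]_{b,I'}\le1 .
\]
The corresponding sum over any coarser dyadic partition of $I$ is at most $A$.

Let $n=C'_{b+4}\ell$ and $j_0=n+(b+4)\ell$, and choose $C_b$ so that $L\ge j_0+\ell$. Since $w$ is also
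$K^b$-narrow, $\norm{\E_{-L}f_0}_1\le A$. By \eqref{PE},
\begin{equation}\label{low}
|\Lambda(P_{j_0}f_0,f_1,f_2)|\le\norm{P_{j_0}f_0}_1\le CA+C/K .
\end{equation}

For $j>j_0$ and $i=1,2$, decompose
\[
f_i=P_{j-\ell}f_i+f_i^j+\sum_{m>\ell}Q_{j+m}f_i,\qquad f_i^j=(P_{j+\ell}-P_{j-\ell})f_i,
\]
and put $\Lambda_j=\Lambda(Q_jf_0,f_1^j,f_2^j)$. Let $\tilde Q_j$ be the Fourier projection onto
$\{2^{j-2}\le|\eta|\le2^{j+2}\}$. The three frequencies in $\Lambda$ sum to zero, so Lemma~\ref{lemma:band}
gives
\begin{align*}
|\Lambda(Q_jf_0,P_{j-\ell}f_1,f_2)|&\le C\omega(2^\ell/C)\norm{Q_jf_0}_2\norm{\tilde Q_jf_2}_2,\\
|\Lambda(Q_jf_0,Q_{j+m}f_1,f_2)|&\le C\omega(2^m/C)\norm{Q_{j+m}f_1}_2\norm{\tilde Q_{j+m}f_2}_2 .
\end{align*}
By the Cauchy-Schwarz inequality in $j$, the sum of these terms over $j>j_0$ and $m>\ell$ is negligible.
Thus $f_1$ may be replaced by $f_1^j$. Since $\norm{\tilde Q_mf_1^j}_2\le\norm{\tilde Q_mf_1}_2$ for every
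$m$, the same argument then replaces $f_2$ by $f_2^j$.

Let $a_j=\norm{Q_jf_0}_2^2+\norm{f_1^j}_2^2+\norm{f_2^j}_2^2$, so that $\sum_ja_j\le C\ell$. Since
$f_2^j=O(1)$, \eqref{improve2} gives $|\Lambda_j|\le CNa_j^{1+1/r}$. Hence
$\sum_j|\Lambda_j|^{r/(r+1)}\le CN\ell$. Together with \eqref{low}, this yields
\begin{equation}\label{reduced}
|\Lambda(f_0,f_1,f_2)|\le CA+C\delta^{-3}\sup_{j>j_0}|\Lambda_j|^{1/(r+1)}+\negl .
\end{equation}

\subsection{Construction of the narrow functions}

Fix $j>j_0$. We first remove the frequencies close to $\xi$. If $2^{j-3}\le|\xi|\le2^{j+3}$, let $\Pi$ be
the operator with multiplier $\widehat\phi(K2^{-j}(\eta-\xi))$. Otherwise let $\Pi=0$. By the first
alternative of Lemma~\ref{lemma:band}, $\Lambda(\Pi Q_jf_0,f_1^j,f_2^j)$ is negligible.

Put $T=(1-\Pi)Q_j$. Its kernel has $L^1$ norm $O(1)$ and first absolute moment $O(K2^{-j})$. Every $\eta$ in
the support of its multiplier satisfies
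\begin{equation}\label{away}
|\eta-\xi|\ge c(2^j+|\xi|)/K .
\end{equation}

Apply Lemma~\ref{lemma:diff} to $Tf_0,f_1^j,f_2^j$, with $\lambda=2^{j+1}K$ and with $b+4$ in place of $b$.
Then
\[
K/h=2^{j+1}K^{-b-2},\qquad 2^nh\le1/K .
\]
Let $I'$ now range over all dyadic cubes of side $2^{-n}$, and put $g_{I'}=T(\one_{I'}f_0)$. This function
vanishes unless $I'\subset I$, and $\norm{g_{I'}}_2^2\le C|I'|$.

For $|z|\le Ch$, let $T_z$ be $T$ followed by translation by $z$. Its kernel has first absolute moment
$O(h)$. The points of $I$ that a translation by $s$ moves into a different cube $I'$ form a set of measure
$O(2^n|s|)$. Therefore
\[
\sum_{I'}\norm{\one_{I'}T_zf_0-T_z(\one_{I'}f_0)}_1\le C2^nh\le C/K .
\]
We may thus replace $\int_{I'}\Delta_zTf_0$ by $\int\Delta_zg_{I'}$ in the conclusion of
Lemma~\ref{lemma:diff}, obtaining
\begin{equation}\label{almost}
|\Lambda_j|^4\le C\sum_{I'\subset I}\int\Big|\int\Delta_zg_{I'}\Big|\,d\nu(z)+\negl .
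\end{equation}
The inner integral is a constant multiple of $\int|\widehat{g_{I'}}(\eta)|^2e^{iz\cdot\eta}\,d\eta$. By the
decay of $\widehat\nu$,
\begin{equation}\label{band}
\int\Big|\int\Delta_zg_{I'}\Big|^2d\nu(z)\le
C|I'|\sup_\zeta\int_{|\eta-\zeta|\le K/h}|\widehat{g_{I'}}(\eta)|^2\,d\eta+\negl|I'|^2 .
\end{equation}

Fix $\zeta$. Let $\Pi'$ have multiplier $\widehat\phi(h(\eta-\zeta)/K)$, and let $W=\Pi'T^*g_{I'}$. The last
integral in \eqref{band} is at most $C\int_{I'}f\,w\overline W$. The function $W$ is $O(1)$, with spectrum
within $2K/h$ of $\zeta$. If $W\ne0$, then $|\xi-\zeta|\ge c(2^j+|\xi|)/K$ by \eqref{away}. By Bernstein's
inequality, $w\overline W=e^{i(\xi-\zeta)\cdot u}a(u)$ with $|a|\le C$ and
\[
\Lip(a)\le C(2^j+|\xi|)K^{-b-2}\le C|\xi-\zeta|K^{-b-1}.
\]
So $w\overline W$ is a bounded multiple of a $K^b$-narrow function, and the supremum in \eqref{band} is at
most $C|I'|\,[f]_{b,I'}$.

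Insert this into \eqref{almost} and use the Cauchy-Schwarz inequality to get
$|\Lambda_j|^4\le CA^{1/2}+\negl$, uniformly in $j$. In view of \eqref{reduced}, this proves
Theorem~\ref{thm:inverse}. \qed

\end{document}
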